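\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={16cm,22cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\Xd}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\e}{\varepsilon}

\title[A short proof of correlation estimates]{A short proof of correlation estimates for Langevin particles with square-integrable forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

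\begin{document}

\begin{abstract}
Duerinckx and Jabin proved that, for mean-field Langevin particles with a square-integrable force, the $m$-particle correlation function is $O(N^{-m/2})$ in a weighted $L^2$ space for short times, and is weakly $o(N^{-m/2})$ when $m\ge3$. We give a short, self-contained proof of this theorem. A rescaling removes $N$ from the hierarchy of energy inequalities, so that no Dyson expansion is needed, and the Leibniz rule takes the place of the nonlinear hierarchy for correlation functions. The argument also dispenses with one assumption and improves the weak convergence to the bound $O(N^{-(m+1)/2})$ in $L^1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
Let $N$ particles move in the phase space $\Xd:=\T^d\times\R^d$, $d\ge1$, according to
\begin{equation}\label{eq:traj}
dX_i=V_i\,dt,\qquad dV_i=\frac1N\sum_{j:j\ne i}K(X_i-X_j)\,dt+\sqrt2\,dB^i_t,\qquad 1\le i\le N,
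\end{equation}
where the $B^i$ are independent Brownian motions in $\R^d$. The initial states are independent, with common probability density $f_\circ$. In the variables $z_i=(x_i,v_i)$, the joint density $F_N$ is governed by the Liouville equation
\begin{equation}\label{eq:Liouville}
\partial_tF_N+\sum_{i=1}^N(v_i\cdot\nabla_{x_i}-\triangle_{v_i})F_N+\frac1N\sum_{i\ne j}K(x_i-x_j)\cdot\nabla_{v_i}F_N=0,\qquad F_N|_{t=0}=f_\circ^{\otimes N}.
\end{equation}
For large $N$, its $m$-particle marginal $F_{N,m}$ should be close to $f^{\otimes m}$, where $f$ solves the Vlasov--Fokker--Planck equation
\begin{equation}\label{eq:VFP}
\partial_tf+v\cdot\nabla_xf-\triangle_vf+(K\ast f)\cdot\nabla_vf=0,\qquad f|_{t=0}=f_\circ,
\end{equation}
and $(K\ast f)(x):=\int_\Xd K(x-x')f(z')\,dz'$. The remaining dependence between particles is measured by the correlation functions $G_{N,m}$. These are defined recursively by the cluster expansion
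\begin{equation}\label{eq:cluster}
F_{N,m}(z_1,\ldots,z_m)=\sum_{\pi\vdash[m]}\prod_{B\in\pi}G_{N,\sharp B}(z_B),\qquad1\le m\le N,
\end{equation}
in which $\pi$ runs over the partitions of $[m]:=\{1,\ldots,m\}$ and $z_B:=(z_i)_{i\in B}$.

The expected order of $G_{N,m}$ is $N^{1-m}$. This was proved by Duerinckx~\cite{D21} for smooth forces, and by Hess-Childs and Rowan~\cite{HCR} for overdamped diffusions with bounded forces. For square-integrable forces, Duerinckx and Jabin~\cite{DJ25} obtained the order $N^{-m/2}$, together with the weak convergence of $N^{m/2}G_{N,m}$ to zero for $m\ge3$. They deduced a central limit theorem and the validity of the Bogolyubov correction. Khoury and Jabin~\cite{KJ26} have since proved related bounds without diffusion, for kernels whose smoothness increases with $m$, and mean-field limits are now known for more singular forces, see e.g.~\cite{DJ26b,FW26}. We know of no other proof of the estimates of~\cite{DJ25} under the assumptions made there. The purpose of this note is to give a simpler one.

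\subsection{Main result}
Set $\omega_\beta(z):=e^{\beta|v|^2/2}$. We first make explicit two conventions that are tacit in~\cite{DJ25}.

First, the pair potential $W$ is even, as in~\cite{BJS}. This is used in the weighted dissipation inequality in the proof of~\cite[Proposition~3.3]{DJ25}, and the result is false without it, see Remark~\ref{rem:even}.

Second, $F_N$ belongs to the class in which weighted energy estimates make sense. We call \emph{energy solution} on $[0,T_0]$ a weak solution $F_N\in L^\infty(0,T_0;L^1)$ of~\eqref{eq:Liouville} such that $F_N$ and $\nabla_vF_N$ belong to $L^2(0,T_0;L^2(\omega_\gamma^{\otimes N}))$ for some $\gamma>0$. No uniformity in $N$ is required. We shall see that there is exactly one such solution, and that it is the limit of the laws of~\eqref{eq:traj} with mollified forces.

\begin{theor}[Correlation estimates]\label{th:main}
Let $K=-\nabla W\in L^2(\T^d)^d$, where $W$ is even and bounded from below, and let $f$ be a weak solution of~\eqref{eq:VFP} on a finite interval $[0,T_0]$. Assume that, for some $\beta>0$,
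\[\sup_{x\in\T^d}\int_{\T^d}\big(1+|K(x-y)|^2\big)e^{\beta W(y)}\,dy<\infty,\qquad f\in L^\infty_t\big(0,T_0;L^\infty_x(\T^d;L^2_v(\omega_\beta))\big).\]
Then~\eqref{eq:Liouville} has a unique energy solution, and there are $T_*\in(0,T_0]$ and $\beta_*>0$, independent of $N$ and $m$, such that for all $t\in[0,T_*]$,
\begin{align}
\|G_{N,m}(t)\|_{L^2(\omega_{\beta_*}^{\otimes m})}&\le m!\,8^{\frac m2}N^{-\frac m2},&&2\le m\le N,\label{eq:L2}\\
\|G_{N,m}(t)\|_{L^1(\Xd^m)}&\le C_mN^{-\frac{m+1}2},&&3\le m\le N,\label{eq:L1}
\end{align}
where $C_m$ does not depend on $N$. In particular, for every $m\ge3$,
\begin{equation}\label{eq:weak}
N^{\frac m2}G_{N,m}\overset*\rightharpoonup0\qquad\text{in $L^\infty(0,T_*;L^2(\omega_{\beta_*}^{\otimes m}))$}.
\end{equation}
\end{theor}

This contains~\cite[Theorem~1.1]{DJ25}, which asserts~\eqref{eq:L2}, with an unspecified $m$-dependent constant, and~\eqref{eq:weak}. The regularity assumption on $W\ast f$ made there is not needed. The bound~\eqref{eq:L1} appears to be new, and for $m=3$ it has the expected order $N^{-2}$.

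\subsection{Comparison with the original proof}
We keep two ideas from earlier work. The first, from~\cite{DJ25}, is to begin with the \emph{linear} correlations $H_{N,m}$, which are the correlation errors of Paul, Pulvirenti and Simonella~\cite{PPS}. The second, due to Bresch, Jabin and Soler~\cite{BJS}, is to absorb the singular force in a Gibbs weight and the velocity derivative in the dissipation. The simplifications are as follows.
\begin{enumerate}[(i)]
\item In~\cite{DJ25}, the energy inequalities for $H_{N,m}$ are solved by a generating function, followed by a truncated Dyson expansion with a lengthy case analysis~\cite[Lemma~2.1]{DJ25}. We observe that the quantities $\frac{N^m}{m!}\|H_{N,m}\|^2$ satisfy inequalities whose coefficients do not contain~$N$. The usual Cauchy--Kovalevskaya argument~\cite{Nishida} then bounds them in a few lines. This scaling is the analogue of the binomial normalization of dual correlations in~\cite{BDJ,KJ26}.
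\smallskip\item In~\cite{DJ25}, the convergence~\eqref{eq:weak} rests on a second, nonlinear hierarchy for $G_{N,m}$, on compactness, and on uniqueness for the limit equations. We use none of these. The linearized mean-field operator is a derivation, so the approximate equation for $G_{N,m}$ can be read off from that for $H_{N,m}$. This is a quantitative, finite-$N$ form of the Gaussian structure pointed out in~\cite[Remark~3.8]{DJ25}.
\smallskip\item We write $H_{N,m}$ with Hoeffding projections, as in~\cite{BDJ,DJ26a}, and leave the projections unexpanded. The linear hierarchy then follows from one commutator, with no combinatorics, and all its terms are controlled by one elementary lemma.
\end{enumerate}
The global-in-time result of~\cite{DJ25} for bounded forces is not considered here.

\subsection*{Notation}
\begin{enumerate}[---]
\item For $A\subset[N]$ we write $A+j:=A\cup\{j\}$ and $A-j:=A\setminus\{j\}$. We set $F_A:=F_{N,\sharp A}(z_A)$ with $F_\varnothing:=1$, and $G_A:=G_{N,\sharp A}(z_A)$, $f_i:=f(z_i)$, $K_{ij}:=K(x_i-x_j)=-K_{ji}$.
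\smallskip\item On functions of $(t,z_A)$ we set $\Dc:=\partial_t+\sum_{i\in A}(v_i\cdot\nabla_{x_i}-\triangle_{v_i})$, and $\nabla_v$, $\Div_v$ refer to all the velocities $v_A$. Weak solutions are taken weakly continuous in time.
\smallskip\item Constants $C$, including those implicit in $\lesssim$, depend only on $d,\beta,T_0$ and on the number $M$ in~\eqref{eq:M}. Any further dependence is shown by a subscript.
\end{enumerate}

\section{Tools for weighted estimates}\label{sec:tools}
After adding a constant to $W$, we may assume $W\ge0$. Fix $M$ such that, for all $t\in[0,T_0]$ and almost all $x$,
\begin{equation}\label{eq:M}
\int_{\T^d}\big(1+|K(x-y)|^2\big)e^{\beta W(y)}\,dy\le M,\qquad\int_{\R^d}|f(t,x,v)|^2\omega_\beta\,dv\le M.
\end{equation}
In particular $\|K\|_{L^2}$, $\sup_x\int|f|\,dv$ and $\|K\ast f\|_{L^\infty}$ are at most $C$.

Until Section~\ref{sec:sing} we assume that $W$ is smooth, and we take for $F_N$ the law of~\eqref{eq:traj}. So that $W$ can later be mollified without changing $f$, we replace~\eqref{eq:VFP} by the weaker requirement
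\begin{equation}\label{eq:E}
\Dc f+\Div_v(Ef)=0,\qquad f|_{t=0}=f_\circ,\qquad\|E-K\ast f\|_{L^\infty}\le\tfrac1N,
\end{equation}
for some field $E=E(t,x)$. On a first reading one may take $E=K\ast f$.

For $A\subset[N]$ and a function $h$ of $z_A$, define
\[e_A:=\frac12\sum_{i\in A}|v_i|^2+\frac1N\sum_{i,j\in A,\,i<j}W(x_i-x_j),\qquad\beta_t:=\frac\beta{1+4\beta t},\qquad\|h\|_t^2:=\int|h|^2e^{\beta_te_A}\,dz_A.\]
We choose $\beta_*:=\beta_{T_0}$, so that $\|\cdot\|_t$ dominates the norm of $L^2(\omega_{\beta_*}^{\otimes\sharp A})$. The first lemma says that adding or removing a particle is a bounded operation, even in the presence of a factor $K$.

\begin{lem}[Adding and removing a particle]\label{lem:add}
Let $A\subset[N]$ and $j\in[N]\setminus A$. Let $\kappa$ be either $1$, or $|K_{ij}|$ with $i\in A$. For all functions $h$ of $z_A$ and $u$ of $z_{A+j}$,
\[\|\kappa f_jh\|_t\lesssim\|h\|_t,\qquad\Big\|\int_\Xd\kappa|u|\,dz_j\Big\|_t\lesssim\|u\|_t,\qquad\|\kappa u\|_{L^1}\le C^{\sharp A+1}\|u\|_t.\]
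\end{lem}

\begin{proof}
Let $\Delta:=e_{A+j}-e_A=\frac12|v_j|^2+\frac1N\sum_{l\in A}W(x_j-x_l)$. As $W\ge0$ and the exponential is convex,
\[\omega_{\beta_*}(z_j)\le e^{\beta_t\Delta}\le\omega_\beta(z_j)\Big(1+\frac1N\sum_{l\in A}e^{\beta W(x_j-x_l)}\Big).\]
Hence~\eqref{eq:M} gives, uniformly in $z_A$,
\[\int_\Xd\kappa^2f_j^2e^{\beta_t\Delta}\,dz_j\le2M^2,\qquad\int_\Xd\kappa^2e^{-\beta_t\Delta}\,dz_j\le M\Big(\frac{2\pi}{\beta_*}\Big)^{\frac d2}.\]
These imply the first claim and, by the Cauchy--Schwarz inequality, the second. The third follows by removing all the particles one at a time.
\end{proof}

The next two lemmas are standard linear estimates. The second is the $L^2$ case of the weighted estimate of~\cite{BJS}.

\begin{lem}[$L^1$ estimate]\label{lem:L1}
Let $T\le T_0$, and let $h\in L^\infty(0,T;L^1(\Xd^m))$ be a weak solution of $\Dc h+\Div_vJ=0$ with $h(0)=0$. If $\|J(t)\|_{L^1}\le a\|h(t)\|_{L^1}+\delta$ on $[0,T]$ for some $a,\delta\ge0$, then $\|h(t)\|_{L^1}\le C_{m,a}\delta$ on $[0,T]$.
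\end{lem}

\begin{proof}
The semigroup generated by $v\cdot\nabla_x+\triangle_v$ is
\[P_t\psi(x,v)=\E\big[\psi(x+tv+t^{\frac32}\xi,\,v+t^{\frac12}\zeta)\big],\]
where $(\xi,\zeta)=\sqrt2(\int_0^1B_s\,ds,B_1)$ is a nondegenerate Gaussian vector in $\R^{2dm}$. Shifting $v$ by $w$ amounts to shifting $(\xi,\zeta)$ by $t^{-1/2}(w,w)$, so $\|\nabla_vP_t\psi\|_{L^\infty}\le C_mt^{-1/2}\|\psi\|_{L^\infty}$. Testing the equation with $s\mapsto P_{t-s}\psi$ for $\psi\in C_c^\infty$, we get
\[\|h(t)\|_{L^1}\le C_m\int_0^t(t-s)^{-\frac12}\big(a\|h(s)\|_{L^1}+\delta\big)\,ds.\]
It remains to iterate this inequality once and to apply Gr\"onwall's lemma.
\end{proof}

\begin{lem}[Energy estimate]\label{lem:energy}
Let $1\le m\le N$, and let $b=(b_i)_{i\le m}$ with $b_i:=\frac1N\sum_{j\in[m]-i}K_{ij}$. If $h\in L^\infty(0,T_0;L^1(\Xd^m))$ is a weak solution of $\Dc h+\Div_v(bh+R)=0$, then
\[\|h(t)\|_t^2+\int_0^t\|\nabla_vh(s)\|_s^2\,ds\le\|h(0)\|_0^2+\int_0^t\|R(s)\|_s^2\,ds.\]
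\end{lem}

\begin{proof}
As $b$ is bounded, the solution is unique by Lemma~\ref{lem:L1} with $\delta=0$. By linearity and density, we may therefore assume that $h(0)$ and $R$ are smooth and compactly supported. Then $h$ is smooth, and decays rapidly in $v$ together with its derivatives.

Write $e:=e_{[m]}$ and $w:=\exp(\beta_t\min(e,L))$ for $L>0$. Since $W$ is even, we have $b=-\nabla_xe$, so the divergence-free field $v\cdot\nabla_x+b\cdot\nabla_v$ annihilates $w$. Since $\partial_t\beta_t=-4\beta_t^2$ and $|v|^2\le2e$, we also have $\partial_t\log w\le-2|\nabla_v\log w|^2$. With $p:=\nabla_vh$ and $q:=h\nabla_v\log w$, an integration by parts yields
\[\frac d{dt}\int h^2w\le-2\int\big(|q|^2+(p-R)\cdot(p+q)\big)w=\int\big(|R|^2-|p|^2-|q|^2-|p+q-R|^2\big)w.\]
Integrate in time and let $L\uparrow\infty$.
\end{proof}

\section{Correlation estimates}\label{sec:corr}

\subsection{Linear correlations}
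Consider the commuting operators $Q_jh:=h-f_j\int_\Xd h\,dz_j$, and set
\[Q_A:=\prod_{j\in A}Q_j,\qquad H_A:=Q_AF_A,\qquad H_\varnothing=1.\]
Expanding the product shows that $H_{[m]}$ is the linear correlation $H_{N,m}$ of~\cite{DJ25}. It vanishes at $t=0$ for $m\ge1$. For distinct $i,j\in A$, using $\operatorname{Id}=Q_l+f_l\int dz_l$ for $l=i$ and $l=j$ gives
\begin{equation}\label{eq:U}
U_A^{ij}:=Q_{A-i-j}F_A=H_A+f_iH_{A-i}+f_jH_{A-j}+f_if_jH_{A-i-j}.
\end{equation}

\subsection{BBGKY hierarchy}
Every function $u$ to which we apply $\Dc$ below satisfies $\Dc u=\Div_vJ$ with $u,J\in L^\infty_tL^1$, so its integrals against test functions are Lipschitz in time. Testing with tensor products shows that this class is stable under integration in $z_j$ and under products of functions of disjoint sets of variables. It also shows that $\Dc$ commutes with $\int dz_j$ and obeys the Leibniz rule on such products.

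For a function $h$ of $z_A$ and $i\in A$, define the linearized mean-field flux
\[\Lambda_ih:=\int_\Xd K_{i*}\big(f_*\,h+f_i\,h|_{z_i=z_*}\big)\,dz_*.\]
This operator acts only on the variable $z_i$. It is bounded on $L^1$, with norm at most $2\|K\|_{L^1}\sup_x\int|f|\,dv\le C$. The following is a compact form of~\cite[Lemma~3.2]{DJ25}.

\begin{lem}[Hierarchy for linear correlations]\label{lem:hier}
Let $A=[m]$ with $1\le m\le N$, and write $*:=m+1$. Then $\Dc H_A+\sum_{i\in A}\Div_{v_i}J_i=0$, where
\begin{equation}\label{eq:J}
J_i=\frac1N\sum_{j\in A-i}Q_j\big(K_{ij}U_A^{ij}\big)+\frac{N-m}N\Big(\Lambda_iH_A+\int_\Xd K_{i*}H_{A+*}\,dz_*\Big)+\theta(x_i)f_iH_{A-i}.
\end{equation}
Here $\theta:=\frac{N-m}NK\ast f-E$ satisfies $|\theta|\lesssim\frac mN$, and the middle term is absent if $m=N$.
\end{lem}

\begin{proof}
Integrating~\eqref{eq:Liouville} gives the BBGKY equation $\Dc F_A=-\sum_{i\in A}\Div_{v_i}\Phi_i$, with
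\[\Phi_i=\frac1N\sum_{j\in A-i}K_{ij}F_A+\frac{N-m}N\int_\Xd K_{i*}F_{A+*}\,dz_*.\]
By~\eqref{eq:E} we have the commutation rule
\[\Dc Q_iu=Q_i\Dc u+\Div_{v_i}\Big(E(x_i)f_i\int_\Xd u\,dz_i\Big).\]
Apply it for each $i\in A$, and note that $Q_i\Div_{v_i}=\Div_{v_i}$. This gives the equation for $H_A$ with flux
\[J_i=Q_{A-i}\Phi_i-E(x_i)f_iH_{A-i}.\]
Multiplication by $K_{ij}$ commutes with $Q_l$ for $l\ne i,j$, so
\[Q_{A-i}\Phi_i=\frac1N\sum_{j\in A-i}Q_j\big(K_{ij}U_A^{ij}\big)+\frac{N-m}N\int_\Xd K_{i*}U_{A+*}^{i*}\,dz_*.\]
By~\eqref{eq:U}, the last integral equals $\int K_{i*}H_{A+*}\,dz_*+\Lambda_iH_A+(K\ast f)(x_i)f_iH_{A-i}$, and~\eqref{eq:J} follows.
\end{proof}

\subsection{Estimates on linear correlations}

\begin{prop}\label{prop:H}
There is $T_*\in(0,T_0]$, depending only on $d,\beta,T_0,M$, such that
\[\|H_{[m]}(t)\|_t^2\le m!\,\Big(\frac2N\Big)^m\qquad\text{for all $0\le m\le N$ and $t\in[0,T_*]$}.\]
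\end{prop}

\begin{proof}
Set $\alpha_m(t):=\|H_{[m]}(t)\|_t$ for $0\le m\le N$, and $\alpha_m:=0$ otherwise. Lemma~\ref{lem:energy} with $m=N$ and $R=0$, together with Lemma~\ref{lem:add}, gives
\begin{equation}\label{eq:FN}
\|F_N(t)\|_t^2+\int_0^t\|\nabla_vF_N(s)\|_s^2\,ds\le\|f_\circ^{\otimes N}\|_0^2\le C^N.
\end{equation}
By Lemma~\ref{lem:add} again, each $\alpha_m$ is thus bounded on $[0,T_0]$ for fixed $N$.

\medskip\noindent
{\bf Step~1:} Energy inequality.\\
Let $A=[m]$ with $1\le m\le N$, and set $R_i:=J_i-b_iH_A$. The $j$-th summand in~\eqref{eq:J} then becomes
\[Q_j\big(K_{ij}U_A^{ij}\big)-K_{ij}H_A=K_{ij}\big(f_iH_{A-i}+f_jH_{A-j}+f_if_jH_{A-i-j}\big)-f_j\int_\Xd K_{ij}U_A^{ij}\,dz_j.\]
Each term on the right is obtained from a linear correlation by adding or removing at most four particles as in Lemma~\ref{lem:add}. Its norm is therefore $\lesssim\alpha_m+\alpha_{m-1}+\alpha_{m-2}$. The same lemma bounds the remaining terms of~\eqref{eq:J} by $C\alpha_m$, $C\alpha_{m+1}$ and $C\frac mN\alpha_{m-1}$, respectively. Summing the squares over $i\in A$ and applying Lemma~\ref{lem:energy}, we find
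\begin{equation}\label{eq:alpha}
\alpha_m(t)^2\lesssim m\int_0^t\Big(\alpha_{m+1}^2+\alpha_m^2+\frac{m^2}{N^2}\big(\alpha_{m-1}^2+\alpha_{m-2}^2\big)\Big).
\end{equation}

\medskip\noindent
{\bf Step~2:} Rescaling.\\
Set $a_m:=\frac{N^m}{m!}\alpha_m^2$ for $0\le m\le N$, and $a_m:=0$ otherwise. After multiplication by $\frac{N^m}{m!}$, the four terms of the integrand in~\eqref{eq:alpha} become
\[\tfrac{m+1}Na_{m+1},\qquad a_m,\qquad\tfrac mNa_{m-1},\qquad\tfrac m{m-1}a_{m-2},\]
the last one being absent if $m=1$. All these coefficients are at most $2$. Hence $a_0=1$ and, for some constant $C_0$,
\[a_m(t)\le C_0m\int_0^t\big(a_{m+1}+a_m+a_{m-1}+a_{m-2}\big),\qquad1\le m\le N.\]
Let $r(t):=(1-8C_0t)^{-1}$ and $T_*:=\min(T_0,\frac1{16C_0})$, so that $1\le r\le2$ on $[0,T_*]$. Let $S<\infty$ be the supremum of $a_m(t)r(t)^{-m}$ over $0\le m\le N$ and $t\in[0,T_*]$. For $m\ge1$,
\[a_m(t)\le4C_0mS\int_0^tr^{m+1}=\frac S2\big(r(t)^m-1\big).\]
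Thus $S\le\max(1,S/2)$. This forces $S\le1$, and so $a_m\le2^m$ on $[0,T_*]$.
\end{proof}

\subsection{Nonlinear correlations}
Integrating~\eqref{eq:cluster} in one variable shows, by induction, that $\int G_B\,dz_j=0$ whenever $j\in B$ and $\sharp B\ge2$. Hence $\tilde G_B:=Q_BG_B$ equals $G_B$ if $\sharp B\ge2$, and equals $F_{N,1}-f$ if $\sharp B=1$. Applying $Q_A$ to~\eqref{eq:cluster}, and then M\"obius inversion, we get for $A\ne\varnothing$
\begin{equation}\label{eq:HG}
H_A=\sum_{\pi\vdash A}\prod_{B\in\pi}\tilde G_B,\qquad\tilde G_A=\sum_{\pi\vdash A}(-1)^{\sharp\pi-1}(\sharp\pi-1)!\prod_{B\in\pi}H_B.
\end{equation}
The first identity is~\cite[Lemma~3.4]{DJ25}.

\begin{cor}\label{cor:G}
The bound~\eqref{eq:L2} holds on $[0,T_*]$.
\end{cor}

\begin{proof}
The norms of $L^2(\omega_{\beta_*}^{\otimes m})$ are multiplicative on tensor products. So~\eqref{eq:HG} and Proposition~\ref{prop:H} give
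\[\|\tilde G_{[m]}\|_{L^2(\omega_{\beta_*}^{\otimes m})}\le\Big(\frac2N\Big)^{\frac m2}\sum_{\pi\vdash[m]}(\sharp\pi)!\prod_{B\in\pi}(\sharp B)!=\Big(\frac2N\Big)^{\frac m2}2^{m-1}m!,\]
because the sum counts the ways of ordering $[m]$ and cutting it into consecutive blocks.
\end{proof}

\subsection{Decay of rescaled correlations}

\begin{prop}\label{prop:L1}
The bound~\eqref{eq:L1} holds on $[0,T_*]$.
\end{prop}

\begin{proof}
Fix $m$, and set $h_A:=N^{\sharp A/2}H_A$ and $g_A:=N^{\sharp A/2}\tilde G_A$. By Proposition~\ref{prop:H} and Lemma~\ref{lem:add}, both $\|h_A\|_t$ and $\|h_A\|_{L^1}$ are at most $C_m$ on $[0,T_*]$ when $\sharp A\le m+1$. On functions of $(t,z_A)$, consider the linearized operator
\[\Lc:=\Dc+\sum_{i\in A}\Div_{v_i}\Lambda_i.\]
As $\Lambda_i$ acts only on $z_i$, this operator obeys the same Leibniz rule as $\Dc$. We write $u\approx u'$ if $u-u'=\Div_v\rho$ with $\|\rho(t)\|_{L^1}\le C_mN^{-1/2}$ on $[0,T_*]$. This relation is preserved under tensor multiplication by $h_B$, for $\sharp B\le m$.

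\medskip\noindent
{\bf Step~1:} Approximate equation for $h_A$.\\
Let $1\le\sharp A\le m$. Multiply~\eqref{eq:J} by $N^{\sharp A/2}$, and note that~\eqref{eq:U} reads
\[N^{\frac{\sharp A}2-1}U_A^{ij}=f_if_jh_{A-i-j}+N^{-\frac12}\big(f_ih_{A-i}+f_jh_{A-j}\big)+N^{-1}h_A.\]
The operators $Q_j$ and $\Lambda_i$ are bounded on $L^1$, and $\|K_{ij}u\|_{L^1}\le C_m\|u\|_t$ by Lemma~\ref{lem:add}. The terms of~\eqref{eq:J} involving $H_{A+*}$ and $\theta$ also carry a factor $N^{-1/2}$ after rescaling. Therefore
\[\Big\|N^{\frac{\sharp A}2}J_i-\Lambda_ih_A-\sum_{j\in A-i}Q_j(K_{ij}f_if_j)\,h_{A-i-j}\Big\|_{L^1}\le C_mN^{-\frac12}.\]
Define
\[\sigma_{\{i,j\}}:=-\Div_{v_i}Q_j(K_{ij}f_if_j)-\Div_{v_j}Q_i(K_{ji}f_if_j),\qquad\sigma_B:=0\quad\text{if $\sharp B\ne2$}.\]
Lemma~\ref{lem:hier} then becomes
\begin{equation}\label{eq:Lh1}
\Lc h_A\approx\sum_{\varnothing\ne B\subset A}\sigma_B\,h_{A\setminus B}.
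\end{equation}

\medskip\noindent
{\bf Step~2:} Approximate equation for $g_A$.\\
By~\eqref{eq:HG}, each $g_B$ is a linear combination of tensor products of $h$'s, and $h_A=\sum_{\pi\vdash A}\prod_{B\in\pi}g_B$. Apply the Leibniz rule to this identity, and group the terms according to the block on which $\Lc$ falls:
\begin{equation}\label{eq:Lh2}
\Lc h_A=\sum_{\varnothing\ne B\subset A}(\Lc g_B)\,h_{A\setminus B}.
\end{equation}
Since $h_\varnothing=1$, comparing~\eqref{eq:Lh1} with~\eqref{eq:Lh2} gives $\Lc g_A\approx\sigma_A$, by induction on $\sharp A$.

For $m\ge3$ we thus have $\Lc g_{[m]}\approx0$ and $g_{[m]}(0)=0$. As the $\Lambda_i$ are bounded on $L^1$, Lemma~\ref{lem:L1} yields $\|g_{[m]}(t)\|_{L^1}\le C_mN^{-1/2}$, which is~\eqref{eq:L1}.
\end{proof}

\section{Case of singular forces}\label{sec:sing}
It remains to remove the smoothness assumption on $W$. This is done at fixed $N$.

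\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $W^\e$ be the convolution of $W$ with an even, nonnegative mollifier. Let $K^\e:=-\nabla W^\e$, and let $F_N^\e$ be the law of the corresponding system~\eqref{eq:traj}. By Jensen's inequality, applied to each of the two factors in the first integral of~\eqref{eq:M}, the pair $(K^\e,W^\e)$ satisfies~\eqref{eq:M} with the same $M$. For small $\e$, condition~\eqref{eq:E} holds for the kernel $K^\e$ with $E:=K\ast f$, because
\[\|K\ast f-K^\e\ast f\|_{L^\infty}\lesssim\|K-K^\e\|_{L^2}\to0.\]
Hence~\eqref{eq:L2} and~\eqref{eq:L1} hold for $F_N^\e$, with $T_*,\beta_*,C_m$ independent of $\e$ and $N$.

By~\eqref{eq:FN} and the convergence $K^\e\to K$ in $L^2$, the family $(F_N^\e)_\e$ has weak limit points, and these are energy solutions. Conversely, let $F_N$ be any energy solution. Let $b$ and $b^\e$ be the $N$-particle force fields, as in Lemma~\ref{lem:energy}. The difference $u:=F_N-F_N^\e$ satisfies
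\[\Dc u+b^\e\cdot\nabla_vu=(b^\e-b)\cdot\nabla_vF_N,\qquad u(0)=0.\]
Test this equation with the solution of the backward Kolmogorov equation of the smooth dynamics, with final datum $\psi\in C_c^\infty$. That solution is bounded by $\|\psi\|_{L^\infty}$, so
\[\|u(t)\|_{L^1}\le\int_0^t\|(b^\e-b)\cdot\nabla_vF_N\|_{L^1}\le C_{N,\gamma}\|K^\e-K\|_{L^2}\|\nabla_vF_N\|_{L^2(0,T_0;L^2(\omega_\gamma^{\otimes N}))}\to0.\]
The energy solution is therefore unique, and its correlation functions at each time are the $L^1$ limits of those of $F_N^\e$. By Fatou's lemma they satisfy~\eqref{eq:L2} and~\eqref{eq:L1}.

Finally, let $m\ge3$. The sequence $N^{m/2}G_{N,m}$ is bounded in $L^\infty(0,T_*;L^2(\omega_{\beta_*}^{\otimes m}))$ by~\eqref{eq:L2}. By~\eqref{eq:L1}, it tends to zero against bounded, compactly supported functions. These are dense in $L^1(0,T_*;L^2(\omega_{\beta_*}^{\otimes m}))$, which proves~\eqref{eq:weak}.
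\end{proof}

\begin{rem}[Evenness cannot be dropped]\label{rem:even}
Take $d=N=2$, and let $f_\circ$ be a spatially homogeneous Maxwellian. Let $W$ be odd, smooth away from the origin, and equal to $y^1|y|^{-3/4}$ near it. Then $W$ is bounded, $K\in L^2$, $f$ stays a homogeneous Maxwellian, and $W\ast f=0$. So all the other assumptions, here and in~\cite{DJ25}, are met. Moreover $\partial_1W\ge\frac14|y|^{-3/4}-C$ on $\T^2$.

Both particles now feel the same force. Thus $Y:=X_1-X_2$ moves as if there were no interaction, $V_1-V_2$ is Gaussian, and~\eqref{eq:traj} is solved by direct integration. Fix $t>0$ and let $\eta$ be small. With probability $\gtrsim\eta^8$ we have $|Y_0|\le\eta^3$, $|V_1(0)-V_2(0)|\le\eta$, and $|B^1-B^2|\le\eta$ on $[0,\eta^2]$. On this event $|Y|\le4\eta^3$ on $[0,\eta^2]$, whence $\int_0^t\partial_1W(Y_s)\,ds\gtrsim\eta^{-1/4}$. The set $I_L:=\{v^1<-L\}$ therefore has $F_{2,1}(t)$-measure $p_L\gtrsim L^{-32}$ for large $L$. As $V_1-V_2$ is Gaussian,
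\[\int_{I_L\times I_{L/2}}G_{2,2}(t)\ge p_L(1-p_{L/2})-Ce^{-L^2/C}\gtrsim L^{-32}.\]
Hence $G_{2,2}(t)$ does not belong to $L^2(\omega_\gamma^{\otimes2})$ for any $\gamma>0$.
\end{rem}

\end{document}
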